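\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Balanced Metrics on Pseudoconvex Domains]
{On the Existence and Uniqueness of Balanced Metrics on Strictly
Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
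\subjclass[2020]{Primary: 32A25; Secondary: 32Q15, 32T15}
\keywords{balanced metric, Bergman kernel, peak section, Cheng--Yau metric}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain with smooth strictly
pseudoconvex boundary. A \emph{potential} is a smooth strictly
plurisubharmonic function $\Phi$ on $\Omega$. It determines a K\"ahler
metric $(\Phi_{i\bar j})$ and two measures
\[
dV_\Phi=\pi^{-n}\det(\Phi_{i\bar j})\,dV_0,\qquad
d\mu_\Phi=e^{-\Phi}dV_\Phi ,
\]
where $dV_0$ is Lebesgue measure. Let $\cH_\Phi$ be the space of
holomorphic functions in $L^2(\mu_\Phi)$, with reproducing kernel
$K_\Phi$ and orthonormal basis $\{f_j\}$. The \emph{density} of $\Phi$ is
\[
\rho_\Phi(x)=K_\Phi(x,x)e^{-\Phi(x)}=\sum_j|f_j(x)|^2e^{-\Phi(x)} .
\]
The potential and its metric are called \emph{balanced} if $\rho_\Phi$ is
a positive constant. In that case $[f_0,f_1,\dots]$ is an isometric
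embedding of $\Omega$ into $\C P^\infty$.

The same definitions apply to a positive line bundle on a compact
manifold. There the density has the following expansion. It is due to
Tian~\cite{Ti}, Catlin~\cite{Ca} and Zelditch~\cite{Ze}. The coefficients
were determined by Lu~\cite{Lu}, and the uniformity is proved
in~\cite{DLM}.

\begin{thm}[Tian, Catlin, Zelditch, Lu]
Let $e^{-w}$ be a positively curved metric on a line bundle over a compact
complex manifold. For every $N$, as the integer $k$ tends to infinity,
\[
\rho_{kw}=1+a_1k^{-1}+\dots+a_{N-1}k^{1-N}+O(k^{-N}).
\]
The remainder is uniform when $w$ ranges over a $C^\infty$-bounded set with
uniformly positive curvature. Each $a_j$ is a universal polynomial of
weight $j$ in the curvature $R$ of $(w_{i\bar j})$ and its covariant
derivatives. If $S$ is the scalar curvature, then
\[
a_1=\tfrac12S,\qquad
a_2=\tfrac13\Delta S+\tfrac1{24}(|R|^2-4|Ric|^2+3S^2).
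\]
\end{thm}

The formula for $a_1$ is the starting point of the existence theorem
in~\cite{Do}.

\begin{thm}[Donaldson]
Suppose that a compact polarized manifold $(M,L)$ has discrete automorphism
group modulo scalars, and that $c_1(L)$ contains a metric of constant scalar
curvature. Then $L^k$ carries a balanced metric for all large $k$, and after
rescaling these metrics converge to the given one.
\end{thm}

The domain $\Omega$ always has a metric of constant scalar curvature. By
Cheng and Yau~\cite{CY}, there is a unique potential $\ph$ with
\[
\det(\ph_{i\bar j})=e^{(n+1)\ph}
\]
whose metric $\omega$ is complete. Moreover $\delta=e^{-\ph}$ lies in
$C^2(\overline\Omega)$ and vanishes exactly to first order on $\pa\Omega$.
On the unit ball $\B$ we have $\delta=1-|z|^2$, and $k\ph$ is balanced for
every real $k>n$, with density
\[
c_k=k^{-n}(k-1)(k-2)\cdots(k-n).
\]
For other domains the following problem was raised by Engli\v s
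(\cite{En1}; see also~\cite{En2,BEY}).

\begin{problem}
Given $\Omega$ and $k>n$, is there a balanced potential $\Phi$ with
$e^{-\Phi/k}$ comparable to the distance to $\pa\Omega$? Is its metric
unique?
\end{problem}

We prove existence on every $\Omega$ for all large $k$, and we show that
the boundary values of $\Phi-k\ph$ can be prescribed. Write
$\Delta=\ph^{i\bar j}\pa_i\pa_{\bar j}$.

\begin{theorem}\label{main}
Let $b\in C^\infty(\overline\Omega)$ be real. There is a $k_0$ such that for
every real $k\ge k_0$ there is exactly one balanced potential $\Phi_k$ with
\begin{equation}\label{bv}
\Phi_k=k\ph+b+O(\delta^{1/4}).
\end{equation}
Its metric is complete and its density is $c_k$. There are functions
$u_1,u_2,\dots$ such that, for all $m$ and $N$,
\[
\Big\|\frac1k\Phi_k-\ph-\sum_{1\le j<N}\frac{u_j}{k^j}\Big\|_{C^m(\Omega,\omega)}
\le C_{m,N}k^{-N}.
\]
In particular, the rescaled balanced metrics converge to the Cheng--Yau
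metric, uniformly on $\Omega$ with all derivatives. The function $u_1$ has
boundary values $b$ and satisfies
\[
\Delta(\Delta-n-1)u_1=\tfrac1{12}\big(|R|^2-2n(n+1)\big).
\]
One $k_0$ serves for all $b$ in a bounded subset of
$C^\infty(\overline\Omega)$.
\end{theorem}

\begin{rem}
It follows that uniqueness in the Problem is false for $n\ge2$, even on the
ball. For each large $k$ the balanced metrics form an infinite-dimensional
family (Corollary~\ref{many}). On the unit disc uniqueness holds for every
$k>1$, under a H\"older condition at the boundary (Corollary~\ref{disc}).
We do not settle existence in the remaining range $n<k<k_0$.
\end{rem}

Our method comes from the way Lu~\cite{Lu} computes the density. One
takes a basis consisting of a peak section at $x$ and of sections vanishing
at $x$, and reads the density from the corner entry of the inverse Gram
matrix. We use this formula to compare two weights. It shows that the
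linearization of $\log\rho_\Phi$ is governed by the mass distribution of the
peak section, which is a heat kernel up to an error $O(1/k)$. This allows us
to invert the linearization in weighted sup norms, with norm $O(k^2)$. The
inverse replaces the finite-dimensional moment map argument of~\cite{Do},
which is not available here.

To our knowledge, complete balanced metrics on bounded domains had been
found only in the presence of a large symmetry group, as on homogeneous
domains~\cite{LM} and on Hartogs domains over symmetric ones~\cite{FT}.
Among the domains considered here, only the ball was covered. Arezzo and
Loi~\cite{AL} discuss the balanced condition on noncompact manifolds.
Greco and Loi~\cite{GL} prove a uniqueness theorem for radial potentials on
the disc, for a variant of the condition. Sun and Sun~\cite{SS} solve a
rotation invariant balancing problem in infinite dimensions.

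Several ideas below are borrowed. The formal correction in \S4 is
Donaldson's, and \S5 adapts the convexity argument of~\cite{Do} to
Hilbert--Schmidt operators. On compact manifolds, the comparison of the
Berezin transform with the heat operator is due to Liu and Ma~\cite{LiM}.
The relation between the linearized balancing problem and the Lichnerowicz
operator is studied by Fine~\cite{Fi}.

In \S2 we construct peak functions and derive the Gram matrix formula. In
\S3 we invert the linearized equation. Theorem~\ref{main} is proved in \S4,
apart from uniqueness, which occupies \S5. The Appendix contains the facts we
need about the Cheng--Yau metric.

\section{Peak Holomorphic Functions}

Covariant derivatives $\nabla$, distances $d(x,y)$ and balls $B(x,r)$ refer
to $\omega$. For $s\ge0$, let $X^m_s$ be the Banach space of $C^m$ functions
(or tensors) with norm
\[
\|u\|_{m,s}=\sum_{j\le m}\sup_\Omega\delta^{-s}|\nabla^ju| ,
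\]
and put $X^\infty_s=\bigcap_mX^m_s$. The next proposition is proved in the
Appendix.

\begin{prop}\label{geom}
\begin{enumerate}
\item For each $x\in\Omega$ there is an injective holomorphic map
$F_x:\Omega\to\B$ with $F_x(x)=0$ and $F_x(\Omega)\supset\sigma\B$, where
$\sigma=\sigma(x)$ satisfies $\sigma\ge\sigma_0>0$ and
$1-\sigma\le C_1\delta(x)^{1/2}$. Define $\ph_x$ by
$\ph_x\circ F_x=\ph-\frac1{n+1}\log|\det F_x'|^2$. Then
\begin{equation}\label{sand}
-\log(1-|z|^2)\le\ph_x(z)\le
-\log\Big(1-\frac{|z|^2}{\sigma^2}\Big)-\frac{2n}{n+1}\log\sigma ,
\end{equation}
on $F_x(\Omega)$ and on $\sigma\B$ respectively. Also
$((\ph_x)_{i\bar j})\ge cI$ on $F_x(\Omega)$, and all derivatives of $\ph_x$
are bounded on $\frac12\sigma_0\B$, uniformly in $x$. Every scalar polynomial
invariant of the curvature of $\omega$ and its derivatives differs from its
constant value on $\B$ by an element of $X^\infty_{1/2}$.
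\item We have $\nabla\ph\in X^\infty_0$ and
$(\ph_{i\bar j})\ge c\,\delta^{-1}I$. If $b\in C^\infty(\overline\Omega)$,
then $\nabla b\in X^\infty_{1/2}$.
\item For $0<s<n$ there is $v_s\in X^\infty_s$ with $v_s\ge c\,\delta^s$ and
$\Delta v_s=-\delta^s$.
\end{enumerate}
\end{prop}

Thus $\omega$ has bounded geometry, and $\delta(y)\le e^{Cd(x,y)}\delta(x)$.
For $m\le M$ we have the interpolation inequality
\begin{equation}\label{interp}
|\nabla^mu(x)|\le C\Big(\sup_{B(x,1)}|u|\Big)^{1-m/M}\|u\|_{M,0}^{m/M}.
\end{equation}

\begin{definition}
Fix a bounded set $\mathcal A$ of real functions in $X^\infty_0$. A potential
is \emph{admissible} if it has the form $\Phi=k\ph+\psi$ with
$\psi\in\mathcal A$. We write
\[
h=1/k,\qquad w=\Phi/k=\ph+h\psi,\qquad \Box=w^{i\bar j}\pa_i\pa_{\bar j}.
\]
\end{definition}

In this section and the next, $\Phi$ is admissible and $k$ is large. The
constants, and the meaning of ``large'', depend on $\Omega$, $\mathcal A$ and
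the indices $m,s,N$ that occur. They do not depend on $k$, $\psi$ or the base
point. We drop the subscript $\Phi$ from $K,\rho,\mu,\cH$. We write
$\|\cdot\|$ for the norm of $L^2(\mu)$, $\Pi$ for the projection onto $\cH$,
and $K_x=K(\cdot,x)$.

Around each $x$ choose holomorphic coordinates $z$ on $\{|z|<2r_0\}$, with
$r_0$ small and fixed, such that after subtracting a pluriharmonic function
\[
w=|z|^2+O(|z|^4),\qquad D:=\det(w_{i\bar j})=1+O(|z|^2),
\]
with uniform bounds on all derivatives. The subtraction amounts to
multiplying functions on the chart by a holomorphic factor without zeros. We
call this a \emph{normal chart}. In it $d\mu=(k/\pi)^ne^{-kw}D\,dV_0$. Let
$U=\{|z|<r_0\}$, and let $\chi$ be a radial cutoff supported in $U$ and equal
to $1$ for $|z|\le r_0/2$.

\begin{lemma}\label{cauchy}
Let $B=B(x,\sqrt h)$.
\begin{enumerate}
\item If $f,g$ are holomorphic on $B$, then
\[
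|\nabla^m(f\bar ge^{-\Phi})|(x)\le
Ch^{-m/2}\|f\|_{L^2(B,\mu)}\|g\|_{L^2(B,\mu)}.
\]
\item If $G(z,\zeta)$ is holomorphic in $(z,\bar\zeta)$ and
$|G(z,\zeta)|\le M\|K_z\|\|K_\zeta\|$ on $B\times B$, then
$|\nabla^m(G(z,z)e^{-\Phi(z)})|\le CMh^{-m/2}$ at $z=x$.
\end{enumerate}
\end{lemma}

{\bf Proof:} Dilate the normal chart by $\sqrt k$. Then $B$ has size one,
$\Phi$ has bounded derivatives on it, and $\mu$ is comparable to Lebesgue
measure. So (1) is Cauchy's estimate. It gives
$\|K_z\|^2\le Ce^{\Phi(z)}$, and (2) is Cauchy's estimate on $B\times B$.
\qed

The next lemma is a standard weighted form of H\"ormander's estimate
(cf.~\cite{De,BC}).

\begin{lemma}\label{horm}
There is $\eps_0>0$ with the following property. If $\eta$ is smooth and
bounded, and $|\pa\eta|^2+|\pa\bar\pa\eta|\le\eps_0k$, then for every smooth
compactly supported $f$,
\[
\int|f-\Pi f|^2e^\eta d\mu\le Ch\int|\bar\pa f|^2e^\eta d\mu .
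\]
\end{lemma}

{\bf Proof:} Put $v=f-\Pi f$. Then $ve^\eta$ is orthogonal to $\cH$ in
$L^2(e^{-\eta}\mu)$. The complex Hessian of the weight
$\Phi+\eta-\log\det(w_{i\bar j})$ is at least $\frac k2(\ph_{i\bar j})$.
H\"ormander's estimate for the minimal solution gives
\[
\int|v|^2e^\eta d\mu\le2h\int|\bar\pa f+v\bar\pa\eta|^2e^\eta d\mu .
\]
For small $\eps_0$ the term with $v\bar\pa\eta$ is absorbed on the left.
\qed

By bounded geometry we may take for $\eta$ a smoothing, at scale $\sqrt h$,
of a truncation of $\pm c\,d(x,\cdot)/\sqrt h$, and then remove the
truncation.

The \emph{peak function} at $x$ is $\kappa_x=K_x/\|K_x\|$. It has norm one and
is orthogonal to the functions that vanish at $x$. The following description
of it is Tian's peak section argument~\cite{Ti,Lu}.

\begin{lemma}\label{peak}
We have $\rho=1+O(h)$, and $\|\kappa_x-\chi\|\le Ch$ in the normal chart at
$x$. Moreover,
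\begin{equation}\label{tail}
\int e^{c\,d(x,y)/\sqrt h}|\kappa_x(y)|^2d\mu(y)\le C .
\end{equation}
\end{lemma}

{\bf Proof:} For $f\in\cH$ the mean value property gives
\[
(k/\pi)^n\int\chi fe^{-k|z|^2}dV_0=(1+O(e^{-ck}))f(0).
\]
On $U$ we have
\[
\big|1-e^{k(w-|z|^2)}/D\big|^2e^{-kw}\le
C(k|z|^4+|z|^2)^2e^{-k|z|^2/2}.
\]
The Cauchy--Schwarz inequality therefore gives
$|\ip f\chi-f(0)|\le Ch\|f\|$, that is, $\|\Pi\chi-K_x\|\le Ch$. By
Lemma~\ref{horm}, $\|\chi-\Pi\chi\|\le Ce^{-ck}$. Since $\|\chi\|=1+O(h)$,
the first two assertions follow.

Next let $f_x=A\chi(\sqrt kz)e^{kw}/D$. For a suitable constant $A$,
independent of $k$, the mean value property gives $\Pi f_x=K_x$. The function
$f_x$ is supported within distance $C\sqrt h$ of $x$, and
$\|f_x\|^2+h\|\bar\pa f_x\|^2\le C$. Lemma~\ref{horm}, with $\eta$ close to
$c\,d(x,\cdot)/\sqrt h$, yields \eqref{tail}.
\qed

The \emph{Berezin transform} is
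$\cB u(x)=\int u|\kappa_x|^2d\mu$. By \eqref{tail},
$\cB(\delta^s)\le C\delta^s$.

\begin{prop}\label{expan}
Uniformly on $\Omega$, for real $k\to\infty$,
\[
\log\rho=\sum_{1\le j<N}h^jB_j(w)+O(h^N),
\]
where the $B_j$ are universal polynomials in the curvature of
$(w_{i\bar j})$ and its derivatives, $B_1=S/2$, and $B_2=a_2-a_1^2/2$.
\end{prop}

{\bf Proof:} Let $K^U$ be the reproducing kernel of $U$ for the measure
$\mu$. By restriction, $K(x,x)\le K^U(x,x)$. Let $g$ be the function of norm
one on $U$ with $|g(x)|^2=K^U(x,x)$. Apply Lemma~\ref{horm} to $f=\chi g$,
with $\eta$ close to $-c\,d(x,\cdot)/\sqrt h$, and then apply
Lemma~\ref{cauchy}(1). We get $|f(x)-\Pi f(x)|\le Ce^{-c'\sqrt k}$ in the
normal chart. As $\|\Pi f\|\le1$, the density at $x$ agrees with that of $U$
up to $O(h^\infty)$.

Suppose first that $k$ is an integer. Glue $w$ to $\log(1+|z|^2)$ by a cutoff
on $\{r_0<|z|<2r_0\}$. The two functions differ by $O(|z|^4)$, so for small
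$r_0$ we obtain a bounded family of uniformly positive metrics on
$\mathcal O(1)\to\C P^n$. The preceding comparison with $U$ holds for these
metrics too, and the compact theorem quoted in \S1 gives the expansion.

For real $k$, write $kw=\lfloor k\rfloor w'$ and apply this to $w'$, after
rescaling $z$. Since $a_j$ has weight $j$, we have
$a_j(w')\lfloor k\rfloor^{-j}=a_j(w)k^{-j}$.
\qed

We now change the weight. For a bounded continuous function $\theta$, let
$T_\theta=\Pi\theta\Pi$. Complete $\kappa_x$ to an orthonormal basis of
$\cH$. The other members vanish at $x$, and the Gram matrix of this basis for
the measure $(1+\theta)\mu$ is $1+T_\theta$. The corner entry of its inverse is
\[
J_\theta(x)=\ip{(1+T_\theta)^{-1}\kappa_x}{\kappa_x}.
\]
If $1+\theta$ is real and bounded below by a positive constant, the
reproducing kernel for $(1+\theta)\mu$ at $x$ is $(1+T_\theta)^{-1}K_x$. Its
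diagonal value is thus $J_\theta(x)K(x,x)$. This is the analogue of the
formula for the density in~\cite[\S2]{Lu}.

\begin{lemma}\label{gram}
\begin{enumerate}
\item If $C_0^{-1}\le1+\theta\le C_0$, then
$|\log J_\theta+\cB\theta|\le C(C_0)\,\cB(\theta^2)$.
\item The map $\theta\mapsto\log J_\theta$ is holomorphic from the set of
complex $\theta\in X^0_s$ with $\sup|\theta|<1/4$ to $X^m_s$, and
$\|\log J_\theta\|_{m,s}\le Ch^{-m/2}\|\theta\|_{0,s}$.
\end{enumerate}
\end{lemma}

{\bf Proof:} We have
\[
J_\theta(x)=1-\cB\theta(x)+
\ip{(1+T_\theta)^{-1}T_\theta\kappa_x}{T_\theta\kappa_x}.
\]
The last term is at most $C_0\cB(\theta^2)$. Also
$C_0^{-1}\le J_\theta\le C_0$ and $(\cB\theta)^2\le\cB(\theta^2)$. This
proves (1).

For (2), let $j\ge1$ and $G_j(z,\zeta)=\ip{T_\theta^jK_\zeta}{K_z}$. Since
$\cB(\delta^{2s})\le C\delta^{2s}$,
\[
|G_j(z,\zeta)|\le C4^{-j}\|\theta\|_{0,s}\,\delta(\zeta)^s\|K_z\|\|K_\zeta\| .
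\]
Now $J_\theta-1=\rho^{-1}e^{-\Phi}\sum_{j\ge1}(-1)^jG_j(z,z)$ and
$|J_\theta-1|\le1/3$. Apply Lemma~\ref{cauchy}(2) to each $G_j$ and to $K$,
and use the chain rule.
\qed

For $u\in X^2_0$ put
\[
\theta(u)=e^{-u}\,\frac{\det((\Phi+u)_{i\bar j})}{\det(\Phi_{i\bar j})}-1
=-(1-h\Box)u+O(|u|^2+|\nabla^2u|^2),
\]
and define
\[
Pu=u-\cB(1-h\Box)u .
\]
Suppose that $\Phi+u$ is a potential and that $1+\theta(u)$ is bounded away
from zero. Then $\mu_{\Phi+u}=(1+\theta(u))\mu$, so
\begin{equation}\label{lin}
\begin{split}
\log\rho_{\Phi+u}-\log\rho_\Phi&=-u+\log J_{\theta(u)}\\
&=-Pu+O\big(\cB(|u|^2+|\nabla^2u|^2)\big).
\end{split}
\end{equation}
The implied constant depends on $\|u\|_{2,0}$ and $\inf(1+\theta(u))$.

Integrating by parts, we see that $1-P$ is the integral operator with kernel
$(1-h\Box)(|\kappa_x|^2e^{-\Phi})$ with respect to $dV_\Phi$. This defines
$P$ on $X^0_s$. We have $(1-P)u(z)=G(z,z)/K(z,z)$, where
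\[
G(z,\zeta)=\int u\,(1-h\Box)\big(\overline{K_z}K_\zeta e^{-\Phi}\big)\,dV_\Phi .
\]
By Lemma~\ref{cauchy}(1) and \eqref{tail},
$|G(z,\zeta)|\le C\|u\|_{0,s}\delta(\zeta)^s\|K_z\|\|K_\zeta\|$. So
Lemma~\ref{cauchy}(2) gives
\begin{equation}\label{smooth}
\|(1-P)u\|_{m,s}\le Ch^{-m/2}\|u\|_{0,s}.
\end{equation}

\section{The Inversion Process}

The aim of this section is the following estimate.

\begin{theorem}\label{inv}
Let $0<s<n$. For large $k$ the operator $P$ is invertible on $X^0_s$, and
$\|P^{-1}\|\le Ch^{-2}$.
\end{theorem}

We shall compare $P$ with a function of $\Box$ whose inverse is explicit.

\begin{definition}
An operator $Au(x)=\int u\,dA_x$ is \emph{local of size $\eps$} if, for some
$c>0$,
\[
\sup_x\int e^{c\,d(x,y)/\sqrt h}\,|dA_x|(y)\le C\eps .
\]
\end{definition}

Such an operator has norm $O(\eps)$ on $X^0_s$. The Gaussian bounds for the
heat kernel and its derivatives under bounded geometry~\cite{CLY} show that
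$e^{t\Box}$, for $0<t\le h$, and $e^{h\Box}(1-h\Box)$ are local of size $1$.
So is $1-P$, by Lemma~\ref{cauchy}(1) and \eqref{tail}. Put
\[
p(t)=1-e^t(1-t)=\int_0^t\tau e^\tau d\tau,\qquad
\gamma(t)=\frac{t^2}2\Big(\frac1{p(t)}-1\Big),
\]
and $\cL=\frac12\Box(\Box-n-1)$.

\begin{lemma}\label{calc}
Let $0<s<n$. The operators $\Box^{-1}$ and $(\Box-n-1)^{-1}$ are bounded on
$X^0_s$, and $\cL^{-1}$ is bounded from $X^m_s$ to $X^{m+3}_s$, uniformly in
$k$. The operator $\gamma(h\Box)$ is local of size $1$.
\end{lemma}

{\bf Proof:} Since $w-\ph=O(h)$ in $X_0^2$, Proposition~\ref{geom}(3) gives
$\Box v_s\le-cv_s$. Hence the $L^2$ spectrum of $\Box$ lies in
$(-\infty,-c]$, and $e^{t\Box}v_s\le e^{-ct}v_s$. So $e^{t\Box}$ has norm at
most $Ce^{-ct}$ on $X^0_s$. Integration in $t$ bounds the two inverses. The
gain of three derivatives follows from interior $L^p$ and Schauder estimates,
applied to the two factors of $\cL$ in turn.

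The function $p$ has a double zero at $0$ and no other real zero, and
$p(-\xi^2)\to1$ at infinity in any horizontal strip. Therefore
$\gamma(-\xi^2)$ is even, holomorphic and rapidly decreasing in some strip
$|\operatorname{Im}\xi|<c$. Its Fourier transform decays exponentially, with
all derivatives. Write $\gamma(h\Box)$ as a superposition of the operators
$\cos(t\sqrt{-h\Box})$. Finite propagation speed and interior elliptic
estimates~\cite{CGT} bound its kernel with respect to $dV_\Phi$ by
$Ce^{-c\,d(x,y)/\sqrt h}$. Volumes of balls for $\omega$ grow at most
exponentially, so the operator is local of size $1$.
\qed

\begin{lemma}\label{heat}
The operator $(\cB-e^{h\Box})(1-h\Box)$ is local of size $h^{2/3}$.
\end{lemma}

{\bf Proof:} Fix $x$. We compare kernels with respect to $dV_\Phi$, in the
norm $\int(|g|+h|\Box g|)\,dV_\Phi$. Both kernels contribute $O(h^\infty)$
outside $U'=\{|z|<r_0/4\}$.

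On $2U'$, the function $\kappa_x-1$ is holomorphic and has $L^2(\mu)$ norm
$O(h)$, by Lemma~\ref{peak}. Integrating Lemma~\ref{cauchy}(1) over $U'$
shows that $|\kappa_x|^2e^{-\Phi}$ is within $O(h)$ of $e^{-kw}$. This in
turn is within $O(h)$ of $e^{-k|z|^2}$, because $w-|z|^2=O(|z|^4)$.

By the usual parametrix, the kernel of $e^{h\Box}$ on $U'$ is
$e^{-kr^2}(1+O(r^2+h))+O(h^\infty)$, with the corresponding bounds on
derivatives. Here $r$ is the distance from $x$ in the metric
$(w_{i\bar j})$, and $r^2=|z|^2+O(|z|^4)$. So this kernel is also within
$O(h)$ of $e^{-k|z|^2}$.

The kernel of the operator in the lemma thus has $L^1$ norm $O(h)$, and it is
local of size $1$. H\"older's inequality with exponents $3/2$ and $3$
finishes the proof.
\qed

\begin{lemma}\label{low}
If $u$ ranges over a bounded subset of $X^\infty_0$, then
$Pu=h^2\cL u+O(h^3)$ uniformly on $\Omega$.
\end{lemma}

{\bf Proof:} We may assume that $u$ is real. The potential $\Phi+h^3u$ is
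admissible after enlarging $\mathcal A$. By \eqref{lin}, and by
Proposition~\ref{expan} with $N=6$,
\[
-h^3Pu+O(h^6)=\log\rho_{\Phi+h^3u}-\log\rho_\Phi
=\tfrac12h^5\dot S(u)+O(h^6).
\]
Here $\dot S(u)=-\Box^2u-Ric^{i\bar j}u_{i\bar j}$ is the linearized scalar
curvature at $w$. Since $Ric_{i\bar j}=-(n+1)w_{i\bar j}+O(h)$, we have
$\dot S(u)=-2\cL u+O(h)$.
\qed

{\bf Proof of Theorem~\ref{inv}:} Define
\begin{align*}
P_0&=p(h\Box)\big(1-(n+1)\Box^{-1}\big),\\
\cR&=\Box(\Box-n-1)^{-1}+h^{-2}\cL^{-1}\gamma(h\Box).
\end{align*}
By the spectral theorem, $P_0\cR=\cR P_0=1$ on $L^2$. Each factor is a
multiple of the identity plus an integral operator whose kernel, in absolute
value, maps $\delta^s$ to $O(\delta^s)$. By dominated convergence the two
identities hold on $X^0_s$ as well. Lemma~\ref{calc} gives
$\|\cR\|\le Ch^{-2}$.

We next estimate $E=P-P_0$. The operator
\[
G=p(h\Box)\Box^{-1}=he^{h\Box}-\int_0^he^{t\Box}dt
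\]
is local of size $h$, and
\[
E=-(\cB-e^{h\Box})(1-h\Box)+(n+1)G .
\]
By Lemma~\ref{heat}, $E$ is local of size $h^{2/3}$. If $u$ ranges over a
bounded subset of $X_0^\infty$, Taylor expansion in $t$ gives
\[
p(h\Box)u=\tfrac12h^2\Box^2u+O(h^3),\qquad Gu=\tfrac12h^2\Box u+O(h^3).
\]
Thus $P_0u=h^2\cL u+O(h^3)$, and $Eu=O(h^3)$ by Lemma~\ref{low}.

Now let $u\in X^3_s$ and fix $x$. Write $u=\chi\tau+r$, where $\tau$ is the
second order Taylor polynomial of $u$ in the normal chart. The last
estimate gives $|E(\chi\tau)(x)|\le Ch^3\|u\|_{2,s}\delta(x)^s$. Also
\[
|r(y)|\le C\|u\|_{3,s}\,\delta(x)^s\,d(x,y)^3e^{Cd(x,y)},
\]
so locality gives $|Er(x)|\le Ch^{2/3+3/2}\|u\|_{3,s}\delta(x)^s$. Hence
\[
\|Eu\|_{0,s}\le Ch^{2/3}\|u\|_{0,s},\qquad
\|Eu\|_{0,s}\le Ch^{13/6}\|u\|_{3,s}.
\]
Apply the first bound to the first term of $\cR$ and the second bound to the
second term. Lemma~\ref{calc} gives $\|E\cR\|\le Ch^{1/6}$ on $X^0_s$. So
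$P\cR=1+E\cR$ is invertible for large $k$. Since $\cR$ is invertible, so is
$P$, and $P^{-1}=\cR(1+E\cR)^{-1}$.
\qed

\section{Proof of Theorem~\ref{main}}

Here we construct $\Phi_k$ and obtain its expansion. Uniqueness needs a
different argument and is left to \S5. We first show that $k\ph$ is nearly
balanced close to the boundary.

\begin{lemma}\label{crude}
For large $k$, we have $|\log(\rho_{k\ph}/c_k)|\le Ck\,\delta^{1/2}$.
\end{lemma}

{\bf Proof:} Fix $x$ and put $\eps=C_1\delta(x)^{1/2}$. Since
$\rho_{k\ph}/c_k=1+O(h)$, we may assume $k\eps\le1$. Use the coordinate
$z=F_x$. On $\sigma\B$ multiply functions by a branch of
$(\det F_x')^{-k/(n+1)}$. The measure then becomes
$(k/\pi)^ne^{-(k-n-1)\ph_x}dV_0$, and $0\le\ph_x(0)\le C\eps$ by \eqref{sand}.

The right side of \eqref{sand} is the Cheng--Yau potential of $\sigma\B$,
and $k$ times this potential has density $c_k$. Restricting functions to
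$\sigma\B$ therefore gives $\rho_{k\ph}(x)\le c_ke^{Ck\eps}$.

For the lower bound, take a cutoff $0\le f\le1$ that equals $1$ for
$|z|\le1-3\eps$, vanishes for $|z|\ge1-2\eps$, and has Euclidean gradient
$O(1/\eps)$. The left side of \eqref{sand} gives $\|f\|^2\le1/c_k$. Together
with Lemma~\ref{horm} and $((\ph_x)_{i\bar j})\ge cI$, it also gives
\[
\|f-\Pi f\|^2\le Ck^n\eps^{-2}(6\eps)^{k-n-1}\le C\eps^2 .
\]
The last step uses $6\eps\le1/2$ and $k\ge n+5$. By Lemma~\ref{cauchy}(1),
\[
|\Pi f(0)|e^{-k\ph_x(0)/2}\ge e^{-k\ph_x(0)/2}-C\eps\ge1-Ck\eps .
\]
Hence $\rho_{k\ph}(x)\ge c_k(1-C'k\eps)$. Combined with
$\rho_{k\ph}/c_k=1+O(h)$, the two bounds prove the lemma.
\qed

\begin{prop}\label{approx}
There are real functions $u_j$ and $\psi_k$ with the following properties.
The functions $u_1-b,u_2,u_3,\dots$ lie in $X^\infty_{1/2}$, and
$\psi_k-b\sim(u_1-b)+hu_2+h^2u_3+\cdots$ in $X^\infty_{1/2}$. For all $m$ and
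$N$, the function
\[
\beta_k=\log(\rho_{k\ph+\psi_k}/c_k)
\]
satisfies $\|\beta_k\|_{m,1/4}=O(h^N)$.
\end{prop}

{\bf Proof:} Let $B_j^0$ be the value of $B_j$ on the ball. Applied to the
ball, Proposition~\ref{expan} gives $\log c_k\sim\sum B_j^0h^j$. We solve
\[
\sum_{j\ge1}h^j\big(B_j(\ph+hu_1+h^2u_2+\cdots)-B_j^0\big)=0
\]
as a formal series. The coefficient of $h$ vanishes because $\omega$ is
Einstein. The coefficient of $h^{j+1}$ is $-\cL_0u_j+G_j$, where
$\cL_0=\frac12\Delta(\Delta-n-1)$. Here $G_j$ is the sum of
$B_{j+1}(\ph)-B^0_{j+1}$ and of finitely many products of bounded tensors.
Each product contains a covariant derivative, of order at least zero, of some
$\pa\bar\pa u_i$ with $i<j$.

By Proposition~\ref{geom} and induction, $G_j$ and $\cL_0b$ lie in
$X^\infty_{1/2}$. Lemma~\ref{calc}, with $\psi=0$, allows us to set
\[
u_1=b+\cL_0^{-1}(G_1-\cL_0b),\qquad u_j=\cL_0^{-1}G_j\quad(j\ge2).
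\]
Lu's formula for $a_2$ gives $G_1=\frac1{24}(|R|^2-2n(n+1))$. This is the
equation for $u_1$ in Theorem~\ref{main}. Borel's lemma in $X^\infty_{1/2}$
produces $\psi_k$. The potentials $k\ph+\psi_k$ are admissible, and
Proposition~\ref{expan} gives $\sup|\beta_k|=O(h^N)$ for every $N$.

To see the decay of $\beta_k$, fix $x$ and put $u=\psi_k-\psi_k(x)$. Adding a
constant to a potential does not change its density. Relative to the
potential $k\ph$, the function $1+\theta(u)$ is bounded above and away from
zero. Since $\nabla\psi_k$ is bounded in $X^\infty_{1/2}$,
\[
|\theta(u)(y)|\le C\delta(x)^{1/2}e^{Cd(x,y)}.
\]
The first line of \eqref{lin}, Lemma~\ref{gram}(1) and \eqref{tail} show that
the logarithms of $\rho_{k\ph+\psi_k}(x)$ and $\rho_{k\ph}(x)$ differ by
$O(\delta(x)^{1/2})$. By Lemma~\ref{crude}, $|\beta_k|\le Ck\delta^{1/2}$.

A weighted geometric mean of the two bounds gives
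$|\beta_k|\le C_Nh^N\delta^{1/3}$ for every $N$. By Lemma~\ref{cauchy}(2),
$\|\beta_k\|_{M,0}\le Ch^{-M/2}$. Now use \eqref{interp} with $M=4m$.
\qed

{\bf Proof of Theorem~\ref{main}, existence.} Take $\Phi=k\ph+\psi_k$. By
\eqref{lin}, a small perturbation $\Phi+u$ has density $c_k$ if and only if
\begin{equation}\label{fix}
u=\beta_k+\log J_{\theta(u)} .
\end{equation}
By Lemma~\ref{gram}(2), the map $u\mapsto\log J_{\theta(u)}$ is holomorphic on
a ball of fixed radius in the complex space $X^2_{1/4}$, and
\begin{equation}\label{nl}
\|\log J_{\theta(u)}\|_{m,1/4}\le Ch^{-m/2}\|u\|_{2,1/4}.
\end{equation}
Its derivative at $0$ is $1-P$. Put $Q(u)=\log J_{\theta(u)}-(1-P)u$. On a
smaller fixed ball, Cauchy's estimate gives, in the norm of $X^2_{1/4}$,
\[
\|Q(u)-Q(u')\|\le Ch^{-1}(\|u\|+\|u'\|)\,\|u-u'\| .
\]
Since $P^{-1}=1+(1-P)P^{-1}$, Theorem~\ref{inv} and \eqref{smooth} show that
$P^{-1}$ has norm $O(h^{-3})$ on $X^2_{1/4}$.

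Equation \eqref{fix} reads $u=P^{-1}(\beta_k+Q(u))$. For large $k$, the right
side is a contraction of the ball of radius $h^5$ in the real space
$X^2_{1/4}$. Its fixed point satisfies
$\|u\|_{2,1/4}\le Ch^{-3}\|\beta_k\|_{2,1/4}$. By \eqref{fix} and \eqref{nl},
$u$ is smooth and $\|u\|_{m,1/4}=O(h^N)$ for all $m$ and $N$.

Therefore $\Phi_k=k\ph+\psi_k+u$ is balanced with density $c_k$. It satisfies
\eqref{bv} and has the stated expansion. Its metric is comparable to
$k\omega$, hence complete. All the bounds, including the choices in Borel's
lemma, are uniform when $b$ stays in a bounded subset of
$C^\infty(\overline\Omega)$. Note that the potentials $\Phi_k$ themselves
form an admissible family.
\qed

\section{Uniqueness of the Balanced Potential}

We begin with a rigidity theorem in which $k$ need not be large. In its
proof and in Lemma~\ref{reg}, $k$ is fixed and the constants may depend on
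the potentials.

\begin{theorem}\label{rigid}
Let $\Phi$ and $\Phi'$ be balanced. Suppose that $\Phi-k\ph$ is bounded, that
$(\Phi_{i\bar j})\ge c(\ph_{i\bar j})$, and that $\Phi'-\Phi=O(\delta^s)$ for
some $s>n/2$. Then $\Phi'=\Phi$.
\end{theorem}

\begin{lemma}\label{reg}
If $\Phi$ is balanced and $\Phi-k\ph$ is bounded, then
$\Phi-k\ph\in X^\infty_0$.
\end{lemma}

{\bf Proof:} Use the coordinate $F_x$ on $\frac12\sigma_0\B$, and the frame
given by a branch of $(\det F_x')^{k/(n+1)}$. There $K_\Phi(z,z)$ is a fixed
constant times $e^{\Phi-k\ph+k\ph_x}$. It is therefore bounded above and away
from zero, uniformly in $x$. By the Cauchy--Schwarz inequality,
$K_\Phi(z,\zeta)$ is bounded. Cauchy's estimates then bound all derivatives of
$\log K_\Phi(z,z)$ at $0$.
\qed

{\bf Proof of Theorem~\ref{rigid}:} Let $\alpha,\alpha'$ be the two
densities, and write $\mu_{\Phi'}=(1+\theta)\mu_\Phi$. By Lemma~\ref{reg} and
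\eqref{interp}, $\theta=O(\delta^{s'})$ for some $s'>n/2$. In particular,
$1+\theta$ is bounded above and away from zero. Since
$dV_\Phi\le C\delta^{-n-1}dV_0$, the Hilbert--Schmidt norm of $T_\theta$
satisfies
\[
\|T_\theta\|_{HS}^2\le\alpha\int\theta^2dV_\Phi<\infty .
\]
The space $\cH_\Phi$ is infinite-dimensional, being nonzero and stable under
multiplication by polynomials. It therefore has an orthonormal basis
$\{f_j\}$ with $(1+T_\theta)f_j=e^{-\lambda_j}f_j$, where
$\lambda=(\lambda_j)\in\ell^2$. For $0\le t\le1$ put
\[
Z_t=(e^{t\lambda_j/2}f_j)_j,\qquad\Psi_t=\log|Z_t|^2,\qquad
m_j=e^{t\lambda_j}|f_j|^2/|Z_t|^2 .
\]
Then $\Psi_0=\Phi+\log\alpha$ and $\Psi_1=\Phi'+\log\alpha'$.

The Hilbert norms $\|\cdot\|_t$ for which $Z_t$ is an orthonormal basis are
uniformly equivalent. We have
\[
|Z_t(x)|^2\,(\Psi_t)_{i\bar j}v^i\bar v^j
=\sup\{|df_x(v)|^2:\ f(x)=0,\ \|f\|_t=1\}.
\]
So the metrics of the $\Psi_t$ are uniformly equivalent to $\omega$. Write
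$dV_t$ and $\Delta_t$ for their volume forms and Laplacians. Then
$\int m_jdV_t\le C$. This integral equals $1/\alpha$ at $t=0$ and
$1/\alpha'$ at $t=1$.

For a bounded real sequence $e$, regarded also as a diagonal operator, put
\[
A_e=\sum_je_jm_j,\qquad\xi_e=(e-A_e)Z_t/|Z_t| .
\]
Let $W_i$ be the component of $\pa_iZ_t/|Z_t|$ orthogonal to $Z_t$. Direct
differentiation gives
\[
(\Psi_t)_{i\bar j}=\ip{W_i}{W_j},\qquad \pa_iA_e=\ip{W_i}{\xi_e},
\]
\[
\pa_t\Psi_t=A_\lambda,\qquad \pa_tA_e=\ip{\xi_e}{\xi_\lambda}.
\]
Let $\xi_e^\perp$ be the component of $\xi_e$ orthogonal to all the $W_i$.

Suppose that $e$ has finite support. Then $A_e$ is integrable. The argument
of Lemma~\ref{reg}, applied to the kernel
$\sum\lambda_je^{t\lambda_j}f_j(z)\overline{f_j(\zeta)}$, shows that
$A_\lambda$ has bounded derivatives. Furthermore,
\begin{equation}\label{ltwo}
\int|\pa A_e|_t^2\,dV_t\le\int|\xi_e|^2dV_t\le\int\sum_je_j^2m_j\,dV_t
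\le C\|e\|_{\ell^2}^2,
\end{equation}
and \eqref{ltwo} holds for every $e\in\ell^2$, including $\lambda$. We may
therefore differentiate under the integral and integrate by parts on the
complete manifold:
\[
\frac d{dt}\int A_e\,dV_t
=\int\big(\ip{\xi_e}{\xi_\lambda}+A_e\Delta_tA_\lambda\big)dV_t
=\int\operatorname{Re}\ip{\xi_e^\perp}{\xi_\lambda^\perp}\,dV_t .
\]
Integration in $t$ gives
\[
\Big(\frac1{\alpha'}-\frac1\alpha\Big)\sum_je_j
=\int_0^1\!\!\int\operatorname{Re}\ip{\xi_e^\perp}{\xi_\lambda^\perp}\,dV_t\,dt .
\]
By \eqref{ltwo}, the right side is continuous in $e\in\ell^2$, whereas
$\sum e_j$ is not. So $\alpha'=\alpha$. Letting $e\to\lambda$ in $\ell^2$, we
get $\xi_\lambda^\perp=0$ for all $t$.

At $t=0$ this means that
\[
\lambda Z_0=gZ_0+\sum_iv^i\pa_iZ_0
\]
for some functions $g$ and $v^i$. They are holomorphic, because
$Z_0,\pa_1Z_0,\dots,\pa_nZ_0$ are holomorphic and pointwise independent. The
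length of $v$ in the metric of $\Phi$ is
$|\xi_\lambda|\le\sup|\lambda_j|$. By Proposition~\ref{geom}(2), its Euclidean
length is $O(\delta^{1/2})$. The maximum principle gives $v=0$. Hence
$g=\lambda_j$ for every $j$. Since $\lambda_j\to0$, we get $\lambda=0$, and so
$\Phi'=\Phi$.
\qed

{\bf Proof of Theorem~\ref{main}, uniqueness.} Let $P$ be the operator
attached to $\Phi_k$. Let $\Phi'$ be another balanced potential satisfying
\eqref{bv}, and put $u=\Phi'-\Phi_k\in X^0_{1/4}$. By Lemma~\ref{reg},
$u\in X^\infty_0$. By \eqref{interp}, whenever $u\in X^0_s$ we also have
$u\in X^2_{3s/4}$.

In particular $\theta(u)\to0$ at the boundary, so \eqref{lin} applies. Its
left side is constant and its right side tends to $0$ at the boundary. Hence
both sides vanish. Consequently
\[
u\in X^0_s\quad\Longrightarrow\quad Pu\in X^0_{3s/2}.
\]
Let $s^+=\min(3s/2,3n/4)$, where $1/4\le s<3n/4$. By Theorem~\ref{inv}, $P$ is
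surjective on $X^0_{s^+}$ and injective on $X^0_s$. So $u\in X^0_{s^+}$.
Starting from $s=1/4$, we reach $s=3n/4$ in a number of steps depending only
on $n$. Thus Theorem~\ref{inv} is used for a fixed finite set of weights, and
$k_0$ does not depend on $\Phi'$. Theorem~\ref{rigid} now gives $u=0$.
\qed

\begin{cor}\label{many}
Let $n\ge2$. For every large $k$, the domain $\Omega$ carries an
infinite-dimensional family of distinct complete balanced metrics whose
potentials satisfy $C^{-1}\delta\le e^{-\Phi/k}\le C\delta$.
\end{cor}

{\bf Proof:} Fix a nonempty open set $O\subset\pa\Omega$ that is not dense.
Choose a bounded convex subset of $C^\infty(\overline\Omega)$ whose members
vanish on $O$ and have distinct boundary values, and whose span is
infinite-dimensional. Apply Theorem~\ref{main} to each member $b$.

Suppose that $b$ and $b'$ give the same metric. The difference of the two
potentials is then pluriharmonic and continuous on $\overline\Omega$, with
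boundary values $b-b'$. Since $n\ge2$ and the boundary is strictly
pseudoconvex, analytic discs with boundary in $O$ fill an open subset of
$\Omega$. The difference vanishes on these discs, and hence everywhere by
analyticity. So $b=b'$.
\qed

\begin{cor}\label{disc}
Let $k>1$, and let $\Phi$ be a balanced potential on the unit disc. Suppose
that $\Phi+k\log(1-|z|^2)$ is H\"older continuous on the closed disc, with
exponent greater than $1/2$. This holds, for example, if $e^{-\Phi/k}$ is a
$C^2$ defining function. Then $\Phi_{z\bar z}=k(1-|z|^2)^{-2}$.
\end{cor}

{\bf Proof:} We may take the exponent $s$ in $(1/2,1)$. The harmonic extension
$b$ of the boundary values of $\Phi-k\ph$ is H\"older continuous with exponent
$s$, so $\Phi-(k\ph+b)=O(\delta^s)$. Since $b$ is the real part of a
holomorphic function, $k\ph+b$ is balanced. Apply Theorem~\ref{rigid}.
\qed

\section{Appendix}

We prove Proposition~\ref{geom} by establishing its three parts as three
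claims. The first two are essentially known (cf.~\cite{CY,Ye}).

\begin{claim}
Proposition~\ref{geom}(1) holds.
\end{claim}

{\bf Proof:} Near the boundary, maps $F_x$ with
$1-\sigma(x)\le C_1\delta(x)^{1/2}$ exist by the estimate of Forn\ae ss and
Wold~\cite{FW} for the squeezing function of a strictly pseudoconvex domain of
class $C^3$. On the remaining compact set affine maps will do.

The function $\ph_x$ is the Cheng--Yau potential of $F_x(\Omega)$. By Yau's
Schwarz lemma for volume forms~\cite{Ya}, the inclusions
$\sigma\B\subset F_x(\Omega)\subset\B$ decrease the Cheng--Yau volume forms.
This is \eqref{sand}. The Schwarz lemma for metrics~\cite{Ya}, applied to the
second inclusion, gives $((\ph_x)_{i\bar j})\ge cI$.

On $\frac34\sigma_0\B$ the determinant $e^{(n+1)\ph_x}$ is bounded, so the
metric is also bounded above there. Interior regularity for the
Monge--Amp\`ere equation bounds all derivatives of $\ph_x$ on
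$\frac12\sigma_0\B$. On that ball, $\ph_x+\log(1-|z|^2)$ is
$O(\delta(x)^{1/2})$ by \eqref{sand}. As the difference of two solutions, it
satisfies a homogeneous linear elliptic equation whose coefficients have
bounded derivatives. By Schauder's estimates, all its derivatives at $0$ are
$O(\delta(x)^{1/2})$. This gives the statement on curvature invariants.
\qed

\begin{claim}
Proposition~\ref{geom}(2) holds, and $\limsup_{x\to\pa\Omega}|\pa\ph|^2\le1$.
\end{claim}

{\bf Proof:} Recall that $-\delta$ is a $C^2$ defining function. By strict
pseudoconvexity,
$(-\delta_{i\bar j}+C\delta_i\delta_{\bar j})\ge cI$ near the boundary. There
\[
(\ph_{i\bar j})=\Big(-\frac{\delta_{i\bar j}}\delta
+\frac{\delta_i\delta_{\bar j}}{\delta^2}\Big)
\ge\frac c\delta I+(1-C\delta)(\ph_i\ph_{\bar j}).
\]
This gives the lower bound for the metric and the bound for $|\pa\ph|$.

In the chart $F_x$, the function $\ph-\ph(x)$ is therefore bounded near $0$,
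and it differs from $\ph_x$ by a pluriharmonic function. So all its
derivatives at $0$ are bounded. The lower bound for the metric shows that the
holomorphic map $F_x^{-1}-x$ is $O(\delta(x)^{1/2})$ on $\frac12\sigma_0\B$.
By Cauchy's estimates, so are its derivatives at $0$. The chain rule gives
$\nabla b\in X^\infty_{1/2}$.
\qed

\begin{claim}
Proposition~\ref{geom}(3) holds.
\end{claim}

{\bf Proof:} Since $\Delta\ph=n$,
\[
\Delta\delta^t=-t(n-t|\pa\ph|^2)\,\delta^t .
\]
Fix $t\in(0,s]$ so small that $\Delta\delta^t\le-c\,\delta^t$ on all of
$\Omega$. Solve $\Delta v=-\delta^s$ with zero boundary values on an
exhaustion of $\Omega$. The solutions lie between $0$ and $C\delta^t$, and
they increase to a solution $v_s$ that tends to $0$ at $\pa\Omega$.

By Claim 2 and $s<n$, we have $\Delta\delta^s\le-c\,\delta^s$ near the
boundary. The maximum principle there gives $v_s\le C\delta^s$. Also
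$\Delta\delta^s\ge-C\delta^s$ on $\Omega$, so $v_s\ge\delta^s/C$. Finally
$\delta^s\in X^\infty_s$ by Claim 2, and Schauder's estimates give
$v_s\in X^\infty_s$.
\qed

\end{document}
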